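\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norma}[2]{\lVert#1\rVert_{#2}}
\newcommand{\dw}{d_{\omega}}
\newcommand{\mw}{\mu_{\omega}}
\newcommand{\fk}{\Lambda_{p}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $p$-Laplacian on infinite graphs]
{A short proof of the asymptotic estimates\\
for the $p$-Laplacian on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the sup and gradient bounds
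  of Andreucci and Tedeev for finite mass solutions of the parabolic
  $p$-Laplace equation, $p>2$, on a graph with a Faber-Krahn
  inequality. The B\'enilan-Crandall inequality allows us to work at a
  fixed time. The sup bound then comes from one application of the
  Faber-Krahn inequality, on a level set selected by minimization. No
  iteration and no parabolic energy estimate is needed.

  One of the original hypotheses is removed, and the gradient bound is
  obtained at each time. The results of the same authors on confinement
  of mass and on slowly decaying data follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be an infinite connected graph with vertex set $V$, and let
$p>2$. This note concerns the problem
\begin{alignat}{2}
  \label{eq:pde}
  \frac{\partial u}{\partial t}(x,t)&=\Delta_{p}u(x,t)\,,
  &\qquad& x\in V\,,\ t>0\,,\\
  \label{eq:init}
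  u(x,0)&=u_{0}(x)\ge 0\,, &\qquad& x\in V\,,
\end{alignat}
where, with $D_{y}f(x)=f(y)-f(x)$ and $\dw(x)=\sum_{y\in V}\omega(x,y)$,
\begin{equation*}
  \Delta_{p}f(x)=\frac{1}{\dw(x)}\sum_{y\in V}
  \abs{D_{y}f(x)}^{p-2}D_{y}f(x)\,\omega(x,y)\,.
\end{equation*}
The weight $\omega\ge0$ is symmetric, vanishes on the diagonal, and is
positive exactly on pairs of adjacent vertices. The degree $\dw(x)$ is
finite for every $x$.

Andreucci and Tedeev \cite{AT} found the sharp decay rate of finite mass
solutions, together with a gradient estimate, in terms of the
Faber-Krahn function of $G$. Our purpose is to prove their main result,
Theorem~\ref{t:l1} below, by a much simpler argument. We also recover
their other two theorems. No result of \cite{AT} is used in the proofs.

For $U\subset V$ put $\mw(U)=\sum_{x\in U}\dw(x)$. The spaces
$\ell^{r}(U)$ refer to this measure, and $\norma{\cdot}{r}$ is the norm
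of $\ell^{r}(V)$. We fix an arbitrary vertex $x_{0}$, denote by
$\abs{x}$ the combinatorial distance from $x_{0}$ to $x$, and let
$B_{R}=\{\abs{x}\le R\}$ for real $R\ge0$. Sums run over $V$. The letter
$\gamma$ stands for constants $\ge1$ which depend only on $p$ and on the
number $N$ in \eqref{eq:mono}.

\begin{definition}\label{d:fk}
  The graph $G$ has the Faber-Krahn function
  $\fk:(0,+\infty)\to(0,+\infty)$ if
  \begin{equation}\label{eq:fk}
    \fk(\mw(U))\sum_{x}\abs{f(x)}^{p}\dw(x)
    \le\sum_{x,y}\abs{D_{y}f(x)}^{p}\omega(x,y)
  \end{equation}
  whenever $U\subset V$ is finite and nonempty, and $f$ vanishes
  outside $U$.
\end{definition}

Our standing hypothesis is that $G$ has a continuous Faber-Krahn
function such that, for some $N>0$,
\begin{equation}\label{eq:mono}
  v\mapsto v^{\frac pN}\fk(v)\quad\text{is nonincreasing on $(0,+\infty)$.}
\end{equation}
In particular $\fk$ decreases from $+\infty$ to $0$. In \cite{AT} it is
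further assumed that $v^{a}\fk(v)$ is nondecreasing for some $a>0$; we
do not need this. As in \cite{AT}, the estimates are expressed through
the inverses $\psi_{r}^{(-1)}$ of the functions
\begin{equation*}
  \psi_{r}(s)=s^{\frac{p-2}{r}}\fk(s^{-1})\,,\qquad 1\le r<\infty\,,
\end{equation*}
which are increasing bijections of $(0,+\infty)$.

\begin{remark}\label{r:deg}
  As observed in \cite{AT}, inequality \eqref{eq:fk} for the indicator
  of a vertex $x$ reads $\fk(\dw(x))\le2$. Hence
  $d_{*}:=\inf_{V}\dw>0$. For $r<\infty$ it follows that
  $\norma{f}{\infty}\le d_{*}^{-1/r}\norma{f}{r}$, and that the sets
  $\{f>k\}$, $k>0$, are finite when $f\in\ell^{r}(V)$.
\end{remark}

\begin{definition}\label{d:sol}
  A solution on $[0,T]$ is a function
  $u\in L^{\infty}(0,T;\ell^{r}(V))$, for some $1\le r\le\infty$, which
  is of class $C^{1}([0,T])$ at each vertex and fulfills \eqref{eq:pde}
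  pointwise. If no interval is mentioned, this is required for all
  $T>0$.
\end{definition}

By Remark~\ref{r:deg} and continuity in time, a solution is bounded on
$V\times[0,T]$. We check in Section~\ref{s:prelim} that every
nonnegative $u_{0}\in\ell^{r}(V)$, $r<\infty$, gives rise to exactly one
solution, which is nonnegative and belongs to
$C^{1}([0,+\infty);\ell^{r}(V))$. In all the statements $u$ denotes this
solution.

The key step relates the supremum of $u(t)$ to the measure of one of its
level sets at the same time.

\begin{proposition}\label{p:level}
  Let $0\le u_{0}\in\ell^{r}(V)$, $1\le r<\infty$. If $t>0$ and
  $S=\norma{u(t)}{\infty}>0$, then
  \begin{equation}\label{eq:level}
    t\,S^{p-2}\,\fk\big(\mw(\{u(t)>S/2\})\big)\le\frac{2^{N+2p}}{p-2}\,.
  \end{equation}
\end{proposition}

\begin{corollary}\label{co:sup}
  Let $0\le u_{0}\in\ell^{r}(V)$, $1\le r<\infty$. If $t$, $A>0$ and
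  $\norma{u(t)}{r}\le A$, then
  \begin{equation}\label{eq:sup_r}
    \norma{u(t)}{\infty}\le\gamma A
    \big[\psi_{r}^{(-1)}\big(t^{-1}A^{-(p-2)}\big)\big]^{\frac1r}\,.
  \end{equation}
\end{corollary}

To a mass $M>0$ we associate a height and a length,
\begin{equation}\label{eq:scales}
  H(t)=M\psi_{1}^{(-1)}\big(t^{-1}M^{-(p-2)}\big)\,,\qquad
  \rho(t)=t^{\frac1p}H(t)^{\frac{p-2}{p}}\,.
\end{equation}
We can now state the main theorem. The datum $u_{0}=0$, for which $u=0$,
is left aside.

\begin{theorem}[Andreucci and Tedeev]\label{t:l1}
  Let $0\le u_{0}\in\ell^{1}(V)$ and $M=\norma{u_{0}}{1}>0$. There is
  exactly one solution of \eqref{eq:pde}--\eqref{eq:init}, and for every
  $t>0$
  \begin{gather}
    \label{eq:mass}
    \norma{u(t)}{1}=M\,,\\
    \label{eq:sup}
    \norma{u(t)}{\infty}\le\gamma H(t)
    =\gamma M\psi_{1}^{(-1)}\big(t^{-1}M^{-(p-2)}\big)\,,
  \end{gather}
  as well as
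  \begin{multline}\label{eq:grad}
    \int_{0}^{t}\sum_{x,y}\abs{D_{y}u(x,\tau)}^{p-1}\omega(x,y)\di\tau
    \le\gamma M\rho(t)\\
    =\gamma\,t^{\frac1p}M^{\frac{2(p-1)}{p}}
    \psi_{1}^{(-1)}\big(t^{-1}M^{-(p-2)}\big)^{\frac{p-2}{p}}\,.
  \end{multline}
\end{theorem}

\begin{remark}\label{r:pointwise}
  We obtain \eqref{eq:grad} by integrating the stronger estimate
  \begin{equation}\label{eq:grad_t}
    \sum_{x,y}\abs{D_{y}u(x,t)}^{p-1}\omega(x,y)
    \le\gamma M\,\frac{\rho(t)}{t}\,,\qquad t>0\,.
  \end{equation}
\end{remark}

The remaining results are also due to Andreucci and Tedeev, except that
their moment bound is stated for $\alpha<1$. The first one says that
most of the mass stays within a distance of order $\rho(t)$. We denote by
$\varGamma=\varGamma(p,N)$ the constant in \eqref{eq:grad}.

\begin{theorem}\label{t:conf}
  In the setting of Theorem~\ref{t:l1}, let $t>0$, $0<\eps<1$ and
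  $R\ge\varGamma\rho(t)/\eps$. If $u_{0}$ is supported in $B_{R/2}$,
  then, for $0<\alpha\le1$,
  \begin{equation}\label{eq:conf}
    \norma{u(t)}{\ell^{1}(B_{R})}\ge(1-\eps)M\,,\qquad
    \sum_{x}\abs{x}^{\alpha}u(x,t)\dw(x)\le R^{\alpha}M\,.
  \end{equation}
\end{theorem}

\begin{corollary}\label{co:below}
  In the setting of Theorem~\ref{t:l1}, suppose that for some $c>0$
  \begin{equation}\label{eq:balls}
    \fk(\mw(B_{R}))\ge cR^{-p}\qquad\text{for all $R\ge1$.}
  \end{equation}
  If $R:=2\varGamma\rho(t)\ge1$ and $u_{0}$ is supported in $B_{R/2}$,
  then
  \begin{equation}\label{eq:below}
    \norma{u(t)}{\infty}\ge\frac{M}{2\mw(B_{R})}\ge\gamma_{0}H(t)\,,
    \qquad\gamma_{0}=\gamma_{0}(p,N,c)>0\,.
  \end{equation}
\end{corollary}

Since $\rho(t)\to+\infty$ as $t\to+\infty$, by \eqref{eq:rho} below,
the Corollary applies to finitely supported data at all large times.
Thus \eqref{eq:sup} is sharp under \eqref{eq:balls}. The last result
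deals with data of infinite mass.

\begin{theorem}\label{t:decay}
  Let $0\le u_{0}\in\ell^{q}(V)\setminus\ell^{1}(V)$, $1<q<\infty$, and
  put
  \begin{equation*}
    M_{R}=\norma{u_{0}}{\ell^{1}(B_{R})}\,,\qquad
    Q_{R}=\norma{u_{0}}{\ell^{q}(V\setminus B_{R})}^{q}\,.
  \end{equation*}
  If $0<M_{R}<+\infty$ and
  \begin{equation}\label{eq:time}
    0<t\le\Big(\frac{M_{R}}{Q_{R}}\Big)^{\frac{p-2}{q-1}}
    \fk\Big(M_{R}^{\frac{q}{q-1}}Q_{R}^{-\frac{1}{q-1}}\Big)^{-1}\,,
  \end{equation}
  then
  \begin{equation}\label{eq:decay}
    \norma{u(t)}{\infty}\le\gamma M_{R}\,
    \psi_{1}^{(-1)}\big(t^{-1}M_{R}^{-(p-2)}\big)\,.
  \end{equation}
\end{theorem}

We now compare our argument with earlier work. In \cite{AT} the sup
bound is derived from a parabolic Caccioppoli inequality by two
successive iterations over levels and times, in the manner of De Giorgi.
Existence and conservation of mass are obtained there by exhaustion and
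cutoff functions. S\"urig and Zhao \cite{SZ} have recently extended the
sup bound and the confinement of mass to the equation
$u_{t}=\Delta_{p}u^{q}$. They keep both monotonicity hypotheses on
$\fk$, and also proceed by a Caccioppoli inequality and iteration over
levels. A general route from Gagliardo-Nirenberg inequalities to
smoothing estimates of power type, by extrapolation, is developed by
Coulhon and Hauer \cite{CH}. Well-posedness in
$C^{1}([0,+\infty);\ell^{r}(V))$ and conservation of mass go back to Hua
and Mugnolo \cite{HM}; we include the elementary proofs.

Our starting point is the inequality $(p-2)tu_{t}\ge-u$ of B\'enilan and
Crandall \cite{BC}, which we prove by their scaling argument. Using it to
derive sup bounds is a known idea. It is combined with Green function
estimates in \cite{BV}, \cite{BE}, for equations of porous medium type.
Closer to our setting, Bonforte and Salort \cite{BS} use it for a
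nonlocal $p$-Laplacian with a bounded convolution kernel, and get a bound
of the form $Ct^{-1/(p-2)}+C\norma{u_{0}}{q}$.

Testing an elliptic inequality with truncations is the classical method
of De Giorgi and Stampacchia \cite{St}. We avoid the iteration which
usually follows by going directly to a level where the distribution
function is doubling. The selection of a doubling scale is familiar from
other parts of analysis, see e.g.\ \cite{To}. What we contribute is the
observation that this selection and the B\'enilan-Crandall inequality
yield the sharp bound in one step. For the gradient we use the weighted
H\"older argument of DiBenedetto and Herrero \cite{DH}, with the
exponent chosen in \cite{AT}, but at a fixed time, so that no weight in
time is required. The price of these simplifications is that we rely on
homogeneity and comparison, whereas the iteration of \cite{AT} needs only
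an energy inequality.

Section~\ref{s:prelim} collects the basic facts on the equation. The sup
bounds are proved in Section~\ref{s:sup}, and the proof of
Theorem~\ref{t:l1} is completed in Section~\ref{s:l1}.
Sections~\ref{s:conf} and~\ref{s:decay} derive the other results.

\subsection{Examples}\label{s:examples}
Set
\begin{equation}\label{eq:beta}
  \beta=\frac{1}{N(p-2)+p}\,.
\end{equation}
On the lattice $\mathbb{Z}^{N}$, and on Cayley graphs with polynomial
growth of order $N$, one may take for $\fk(v)$ a multiple of $v^{-p/N}$;
see \cite{AT}, \cite{SZ}. Up to constant factors, $H(t)$ is then
$M^{p\beta}t^{-N\beta}$ and $\rho(t)$ is $M^{(p-2)\beta}t^{\beta}$. These
are the height and the radius of the Barenblatt solution in
$\mathbb{R}^{N}$. The right hand side of \eqref{eq:grad_t} decays like
$t^{\beta-1}$.

\section{Preliminary material}\label{s:prelim}

\subsection{Two identities}
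Let $f$, $g$ be bounded functions on $V$. If one of them is in
$\ell^{1}(V)$, then
\begin{equation}\label{eq:parts}
  \sum_{x,y}\abs{D_{y}f(x)}^{p-2}D_{y}f(x)\,D_{y}g(x)\,\omega(x,y)
  =-2\sum_{x}g(x)\Delta_{p}f(x)\,\dw(x)\,.
\end{equation}
Indeed $\sum_{x,y}\abs{D_{y}f(x)}^{p-1}\abs{g(x)}\omega(x,y)$ is finite,
because $p>2$. We may therefore split the left hand side, and exchange
$x$ and $y$ in the part containing $g(y)$.

Next, if $\abs{f}$, $\abs{g}\le K$, the mean value theorem gives
\begin{equation}\label{eq:lin}
  \Delta_{p}f(x)-\Delta_{p}g(x)
  =\frac{1}{\dw(x)}\sum_{y}\xi(x,y)\,D_{y}(f-g)(x)\,\omega(x,y)\,,
\end{equation}
with $0\le\xi\le L:=(p-1)(2K)^{p-2}$. Averaging with the weights
$\omega(x,y)/\dw(x)$ does not increase $\ell^{r}(V)$ norms, by Jensen's
inequality and the symmetry of $\omega$. Hence
\begin{equation}\label{eq:lip}
  \norma{\Delta_{p}f-\Delta_{p}g}{r}\le2L\norma{f-g}{r}\,,
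  \qquad 1\le r<\infty\,.
\end{equation}

\subsection{Comparison and existence}

\begin{proposition}\label{p:compare}
  If $u_{1}$, $u_{2}$ are solutions on $[0,T]$ and
  $u_{1}(0)\le u_{2}(0)$, then $u_{1}\le u_{2}$. In particular a
  solution is determined by its initial datum.
\end{proposition}

\begin{proof}
  Both solutions are bounded, so \eqref{eq:lin} holds for them with one
  $L$ at all times. Let $z=e^{Lt}(u_{1}-u_{2})$ and
  $Z(t)=\sup_{x}z(x,t)_{+}$. The function $Z$ is bounded and measurable,
  and
  \begin{equation*}
    \frac{\partial z}{\partial t}(x,t)
    =\frac{1}{\dw(x)}\sum_{y}
    \big[\xi\,z(y,t)+(L-\xi)\,z(x,t)\big]\omega(x,y)\le LZ(t)\,.
  \end{equation*}
  Thus $Z(t)\le L\int_{0}^{t}Z(\tau)\di\tau$, and $Z=0$ by Gronwall's
  lemma.
\end{proof}

\begin{proposition}\label{p:ex}
  If $0\le u_{0}\in\ell^{r}(V)$, $1\le r<\infty$, then
  \eqref{eq:pde}--\eqref{eq:init} has a nonnegative solution
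  $u\in C^{1}([0,+\infty);\ell^{r}(V))$.
\end{proposition}

\begin{proof}
  By \eqref{eq:lip} and Remark~\ref{r:deg}, $\Delta_{p}$ maps
  $\ell^{r}(V)$ into itself and is Lipschitz on bounded sets. The
  Picard-Lindel\"of theorem gives a $C^{1}$ solution with values in
  $\ell^{r}(V)$, which continues as long as its norm stays bounded.
  Comparison with constants yields $0\le u\le\norma{u_{0}}{\infty}$. So
  \eqref{eq:lip} gives $\norma{u_{t}}{r}\le2L\norma{u}{r}$ with $L$
  independent of time, and the norm cannot blow up in finite time.
\end{proof}

\begin{lemma}[B\'enilan and Crandall]\label{l:bc}
  This solution satisfies, for $t>0$,
  \begin{equation}\label{eq:bc}
    -\Delta_{p}u(t)\le\lambda u(t)\quad\text{in $V$,}\qquad
    \lambda:=\frac{1}{(p-2)t}\,.
  \end{equation}
\end{lemma}

\begin{proof}
  For $\sigma\ge1$ the function $\sigma^{1/(p-2)}u(x,\sigma t)$ solves
  \eqref{eq:pde}, and its initial datum is at least $u_{0}$. By
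  comparison it is at least $u(x,t)$, which is its value for $\sigma=1$.
  Its derivative in $\sigma$ at $\sigma=1$, namely
  $u/(p-2)+t\Delta_{p}u$, is therefore nonnegative.
\end{proof}

\subsection{Scaling inequalities}
Let $\kappa_{r}=(p-2)/r+p/N$. Hypothesis \eqref{eq:mono} says that
$s^{-\kappa_{r}}\psi_{r}(s)$ is nondecreasing. Thus
$\psi_{r}(\sigma^{1/\kappa_{r}}s)\ge\sigma\psi_{r}(s)$ for $\sigma\ge1$,
that is,
\begin{equation}\label{eq:psi}
  \psi_{r}^{(-1)}(\sigma a)\le\sigma^{1/\kappa_{r}}\psi_{r}^{(-1)}(a)\,,
  \qquad\sigma\ge1\,,\ a>0\,.
\end{equation}
In particular $H(\tau)\le(t/\tau)^{1/\kappa_{1}}H(t)$ for $\tau\le t$.
Since $1-(p-2)/\kappa_{1}=p\beta$, with $\beta$ as in \eqref{eq:beta},
this amounts to
\begin{equation}\label{eq:rho}
  \rho(\tau)\le(\tau/t)^{\beta}\rho(t)\,,\qquad0<\tau\le t\,.
\end{equation}

\section{Proofs of Proposition~\ref{p:level} and Corollary~\ref{co:sup}}
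\label{s:sup}

\begin{proof}[Proof of Proposition~\ref{p:level}]
  Write $f=u(t)$ and
  \begin{equation*}
    m(s)=\mw(\{f>S-s\})\,,\qquad0<s\le S/2\,.
  \end{equation*}
  These level sets are finite and nonempty, so $d_{*}\le m(s)<+\infty$.
  As $m$ is nondecreasing and left continuous, the ratio $m(s)/s^{N}$ is
  lower semicontinuous, and it tends to $+\infty$ as $s\to0$. Hence we
  can \emph{fix $s\in(0,S/2]$ which minimizes $m(s)/s^{N}$}. Comparing
  $s$ with $s/2$ and with $S/2$, we get
  \begin{equation}\label{eq:choice}
    m(s/2)\ge2^{-N}m(s)\,,\qquad
    \frac{m(S/2)}{m(s)}\ge\Big(\frac{S}{2s}\Big)^{N}\,.
  \end{equation}

  Let $g=(f-S+s)_{+}$. Its support has measure $m(s)$, and $g>s/2$ on a
  set of measure $m(s/2)$. By \eqref{eq:choice} and \eqref{eq:mono},
  \begin{equation*}
    \sum_{x}g(x)^{p}\dw(x)\ge\Big(\frac s2\Big)^{p}2^{-N}m(s)\,,\qquad
    \fk(m(s))\ge\Big(\frac{S}{2s}\Big)^{p}\fk(m(S/2))\,.
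  \end{equation*}
  When we multiply these inequalities the powers of $s$ cancel, and the
  Faber-Krahn inequality \eqref{eq:fk} gives
  \begin{equation}\label{eq:lower}
    2^{-N-2p}S^{p}\,\fk(m(S/2))\,m(s)
    \le\sum_{x,y}\abs{D_{y}g(x)}^{p}\omega(x,y)\,.
  \end{equation}

  On the other hand $D_{y}g(x)$ lies between $0$ and $D_{y}f(x)$, so that
  $\abs{D_{y}g}^{p}\le\abs{D_{y}f}^{p-2}D_{y}f\,D_{y}g$. From
  \eqref{eq:parts}, \eqref{eq:bc} and the bounds $f\le S$,
  $0\le g\le S/2$, we obtain
  \begin{equation}\label{eq:upper}
    \sum_{x,y}\abs{D_{y}g(x)}^{p}\omega(x,y)
    \le2\lambda\sum_{x}f(x)g(x)\dw(x)\le\lambda S^{2}m(s)\,.
  \end{equation}
  Together, \eqref{eq:lower} and \eqref{eq:upper} give
  $S^{p-2}\fk(m(S/2))\le2^{N+2p}\lambda$, which is \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sup}]
  We may suppose $S=\norma{u(t)}{\infty}>0$. By Chebyshev's inequality
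  $\mw(\{u(t)>S/2\})\le(2A/S)^{r}$. Since $\fk$ is decreasing,
  \eqref{eq:level} implies
  \begin{equation*}
    \psi_{r}\Big(\Big(\frac{S}{2A}\Big)^{r}\Big)
    =\Big(\frac{S}{2A}\Big)^{p-2}\fk\Big(\Big(\frac{2A}{S}\Big)^{r}\Big)
    \le\gamma\,t^{-1}A^{-(p-2)}\,.
  \end{equation*}
  Now apply $\psi_{r}^{(-1)}$, use \eqref{eq:psi} and take the $r$-th
  root. The resulting constant $2\gamma^{1/(r\kappa_{r})}$ is at most
  $2\gamma^{1/(p-2)}$.
\end{proof}

\section{Proof of Theorem~\ref{t:l1}}\label{s:l1}

Propositions~\ref{p:compare} and~\ref{p:ex} provide the unique solution,
which is nonnegative and lies in $C^{1}([0,+\infty);\ell^{1}(V))$. The
derivative of its mass is $\sum_{x}\Delta_{p}u(x,t)\dw(x)$, and this
vanishes by \eqref{eq:parts} with $g=1$. Thus \eqref{eq:mass} holds, and
\eqref{eq:sup} is the case $r=1$, $A=M$ of Corollary~\ref{co:sup}.

We turn to the gradient. Let $\theta=(p-2)/(p-1)\in(0,1)$. For
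$a\ge b\ge0$, concavity of $s\mapsto s^{\theta}$ gives
$a-b\le\theta^{-1}a^{1/(p-1)}(a^{\theta}-b^{\theta})$. We multiply by
$(a-b)^{p-1}$ and raise to the power $(p-1)/p$, finding
\begin{equation*}
  (a-b)^{p-1}\le(a+b)^{\frac1p}
  \big[\theta^{-1}(a-b)^{p-1}(a^{\theta}-b^{\theta})\big]^{\frac{p-1}{p}}\,.
\end{equation*}
Fix $t>0$, write $f=u(t)$, and take for $a$ and $b$ the larger and the
smaller of $f(x)$, $f(y)$. Note that
$\sum_{x,y}(f(x)+f(y))\omega(x,y)=2M$. We apply H\"older's inequality,
then \eqref{eq:parts} with the bounded function $g=f^{\theta}$, and then
\eqref{eq:bc}:
\begin{align*}
  \sum_{x,y}\abs{D_{y}f(x)}^{p-1}\omega(x,y)
  &\le(2M)^{\frac1p}
  \Big[-\frac{2}{\theta}\sum_{x}f(x)^{\theta}\Delta_{p}f(x)\,\dw(x)
  \Big]^{\frac{p-1}{p}}\\
  &\le(2M)^{\frac1p}
  \Big[\frac{2\lambda}{\theta}\,\norma{f}{\infty}^{\theta}M
  \Big]^{\frac{p-1}{p}}\\
  &\le\gamma M\,t^{\frac1p-1}\norma{f}{\infty}^{\frac{p-2}{p}}\,.
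\end{align*}
In view of \eqref{eq:sup} and \eqref{eq:scales}, this proves
\eqref{eq:grad_t}. Finally \eqref{eq:rho} gives
\begin{equation*}
  \int_{0}^{t}\frac{\rho(\tau)}{\tau}\di\tau\le\frac{\rho(t)}{\beta}\,,
\end{equation*}
and \eqref{eq:grad} follows.\qed

\section{Proofs of Theorem~\ref{t:conf} and Corollary~\ref{co:below}}
\label{s:conf}

\begin{proof}[Proof of Theorem~\ref{t:conf}]
  The function $g_{n}(x)=\min\{(\abs{x}-R/2)_{+},n\}$ is bounded,
  vanishes on the support of $u_{0}$, and changes by at most $1$ along
  an edge. By \eqref{eq:parts} and \eqref{eq:grad},
  \begin{align*}
    \sum_{x}g_{n}(x)u(x,t)\dw(x)
    &=\int_{0}^{t}\sum_{x}g_{n}(x)\Delta_{p}u(x,\tau)\dw(x)\di\tau\\
    &\le\frac{\varGamma}{2}M\rho(t)\le\frac{\eps R}{2}M\,.
  \end{align*}
  Letting $n\to\infty$ we get
  \begin{equation*}
    \sum_{x}(\abs{x}-R/2)_{+}\,u(x,t)\dw(x)\le\frac{\eps R}{2}M\,.
  \end{equation*}
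  The weight on the left exceeds $R/2$ outside $B_{R}$, so the mass there
  is at most $\eps M$. With \eqref{eq:mass}, this is the first inequality
  in \eqref{eq:conf}. Since $\abs{x}\le R/2+(\abs{x}-R/2)_{+}$, the second
  one follows for $\alpha=1$, and then for $\alpha<1$ by H\"older's
  inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:below}]
  Theorem~\ref{t:conf} with $\eps=1/2$ gives the first inequality in
  \eqref{eq:below}. Put $v=\mw(B_{R})$ and $w=M/H(t)$. The definitions
  \eqref{eq:scales} show that $\fk(w)=\rho(t)^{-p}$. Either $v\le w$, or
  by \eqref{eq:mono} and \eqref{eq:balls}
  \begin{equation*}
    \Big(\frac vw\Big)^{\frac pN}\le\frac{\fk(w)}{\fk(v)}
    \le\frac{(2\varGamma)^{p}}{c}\,.
  \end{equation*}
  In both cases $v/w$ is bounded in terms of $p$, $N$, $c$, which is the
  second inequality.
\end{proof}

\section{Proof of Theorem~\ref{t:decay}}\label{s:decay}

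We cut the datum at the height $h=(Q_{R}/M_{R})^{1/(q-1)}$, which is
positive because $u_{0}\notin\ell^{1}(V)$. The function $(u_{0}-h)_{+}$
is bounded both by $u_{0}$ and by $h^{1-q}u_{0}^{q}$. Using the first
bound in $B_{R}$ and the second one outside, we find
\begin{equation*}
  \norma{(u_{0}-h)_{+}}{1}\le M_{R}+h^{1-q}Q_{R}=2M_{R}\,.
\end{equation*}
Let $v$ be the solution with datum $(u_{0}-h)_{+}$. Then $h+v$ is a
bounded solution, so $u\le h+v$ by Proposition~\ref{p:compare}. We apply
to $v$ conservation of mass and Corollary~\ref{co:sup}, with $r=1$ and
$A=2M_{R}$. As $\psi_{1}^{(-1)}$ is increasing, we obtain
\begin{equation*}
  \norma{u(t)}{\infty}\le h+\gamma M_{R}\,
  \psi_{1}^{(-1)}\big(t^{-1}M_{R}^{-(p-2)}\big)\,.
\end{equation*}
Condition \eqref{eq:time} reads $t\,h^{p-2}\fk(M_{R}/h)\le1$, or
equivalently
\begin{equation*}
  h\le M_{R}\,\psi_{1}^{(-1)}\big(t^{-1}M_{R}^{-(p-2)}\big)\,.
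\end{equation*}
The last two estimates give \eqref{eq:decay}.\qed

\end{document}
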